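\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\title{Geodesically convex $M$-estimation without uniform convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Brunel's theorem that geodesically convex $M$-estimators on a Riemannian manifold are asymptotically normal, under the original assumptions. The estimator is located by writing the subgradient inequality at finitely many deterministic points. This requires no uniform approximation of the empirical risk, no smoothing, no curvature bound and no preliminary consistency result. A separate argument of a few lines recovers Brunel's two consistency theorems.
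\end{abstract}

\section{Preliminaries}

\subsection{Introduction}

An $M$-estimator minimizes an empirical risk $\hat\Phi_n(x)=n^{-1}\sum_{i=1}^n\phi(Z_i,x)$, built from i.i.d.\ data, in order to estimate the minimizer $x^*$ of $\Phi(x)=\E[\phi(Z_1,x)]$. When $x$ ranges over a Euclidean space and the cost $\phi$ is convex in $x$, asymptotic normality holds even if $\phi$ is not differentiable \cite{haberman,niemiro}. The usual proof, of which \cite{hjortpollard} gives a particularly concise version, has three stages. One expands the rescaled empirical risk at each fixed point, makes the expansion locally uniform by the convexity lemma \cite[Theorem 10.8]{rockafellar}, and then compares minimizers. The recent treatment of constrained problems in \cite{brunel25} also rests on the convexity lemma.

Brunel \cite[Theorem 3]{brunel23} extended asymptotic normality to geodesically convex costs on Riemannian manifolds, a setting that accommodates geometric medians as well as barycenters. The obstacle is that geodesic convexity does not become ordinary convexity in a chart. In \cite{brunel23}, convexity is restored by adding a quadratic term. This takes an equi-Lipschitz bound on the empirical risks, a second variation computation, the smoothing theorem of Greene and Wu \cite{greenewu}, and a strongly convex function obtained from a curvature bound. The Euclidean scheme is then applied to the corrected functions.

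We know of no other published proof in this generality. For particular costs, one can work in a chart and appeal to a general theorem such as \cite[Theorem 5.23]{vdv}, as is done for Huber means in \cite{qiu}. That route does not need convexity. However, it requires checking consistency, almost sure differentiability and a square integrable Lipschitz bound, and the theorem invoked relies on maximal inequalities for empirical processes.

\subsection{Contributions}

We prove \cite[Theorem 3]{brunel23} without restoring convexity and without any uniform expansion. The point is that the subgradient inequality at a \emph{fixed} point already constrains the minimizer, wherever the latter may be, and that this inequality passes to a chart with a negligible error. From geometry, we use the existence of minimizing geodesics and the smoothness of the logarithm near the diagonal. From probability, we use dominated convergence, Chebyshev's inequality and the central limit theorem. The whole proof is in Section~\ref{sec:normality}. Section~\ref{sec:consistency}, on which it does not depend, gives short proofs of \cite[Theorems 1 and 2]{brunel23}.

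The ingredients have Euclidean antecedents. Our first step is the pointwise expansion of \cite{haberman,niemiro}, which also opens the proof in \cite{brunel23}. The second is the finite difference argument that gives convergence of subgradients of convex functions, see \cite[Theorem 24.5]{rockafellar} and \cite{niemiro}. The third is a stochastic form of Minty's device of identifying a zero of a monotone operator by testing against all other points \cite{minty}. In linear spaces, related uses of monotonicity appear in the theory of estimating equations \cite[Appendix A.10]{bkrw}, and in \cite{takanashi}, where subgradients and Mosco convergence replace uniform convergence. Our contribution is a direct form of this reasoning that tolerates the error caused by the chart.

\section{Background and notation}

\subsection{Geodesic spaces}

In a metric space $(M,d)$, a minimizing geodesic is a path $\gamma:[0,1]\to M$ with $d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))$ for all $s,t$. The space is geodesic if every pair of points is joined by such a path, and proper if its closed balls are compact. A function $f:M\to\R$ is convex if $f\circ\gamma$ is convex for every minimizing geodesic $\gamma$.

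\subsection{Riemannian manifolds}

Manifolds are smooth, connected, complete, without boundary, and of dimension $m\geq1$. We use two textbook facts.
\begin{enumerate}[(G1)]
\item $M$ is proper, and for all $x,y\in M$ there is $w\in T_xM$ with $\Exp_x(w)=y$ and $\|w\|_x=d(x,y)$ \cite[Chapter 7, Theorem 2.8]{docarmo}. We write $w=\Log_x(y)$, so $t\mapsto\Exp_x(t\Log_x(y))$ is a minimizing geodesic from $x$ to $y$.
\item Every point has a neighborhood $O$ such that $w$ is unique for $x,y\in O$, and $(x,y)\mapsto\Log_x(y)$ is smooth on $O\times O$ \cite[Chapter 3, Theorem 3.7 and Remark 3.8]{docarmo}.
\end{enumerate}
When $w$ is not unique, we make any choice that is measurable in $y$, such as the lexicographically smallest one in a fixed basis.

\begin{definition}
A subgradient of $f:M\to\R$ at $x$ is a vector $p\in T_xM$ such that $f(\Exp_x(w))\geq f(x)+\langle p,w\rangle_x$ for every $w\in T_xM$.
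\end{definition}

Such a vector satisfies, for all $y\in M$,
\begin{equation}\label{eq:subgradient}
f(y)-f(x)\geq\langle p,\Log_x(y)\rangle_x\geq-\|p\|_x\,d(x,y).
\end{equation}

\subsection{$M$-estimation}

Let $Z,Z_1,Z_2,\ldots$ be i.i.d.\ with law $P$ on a measurable space $\mathcal Z$. Throughout, the cost $\phi:\mathcal Z\times M\to\R$ is such that $\phi(\cdot,x)\in L^1(P)$ for every $x$, and $\phi(z,\cdot)$ is convex for $P$-almost every $z$. We set
$$\Phi(x)=\E[\phi(Z,x)],\qquad \hat\Phi_n(x)=\frac1n\sum_{i=1}^n\phi(Z_i,x),$$
and we write $M^*$ for the set of minimizers of $\Phi$. As usual, $o_P(1)$ denotes a sequence that tends to zero in probability, and $O_P(1)$ one that is bounded in probability.

\section{Consistency}\label{sec:consistency}

\subsection{One-sided Lipschitz case}

The next statement contains \cite[Theorem 1]{brunel23}, in which the functions $\phi(z,\cdot)$ share one Lipschitz constant. The proof is a version of Wald's covering argument \cite{wald}.

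\begin{theorem}\label{thm:consistency}
Let $M$ be a proper geodesic space and let $M^*$ be non-empty and bounded. Suppose that for each $x\in M$ there is a non-negative $L_x\in L^1(P)$ such that, for $P$-almost every $z$,
\begin{equation}\label{eq:onesided}
\phi(z,y)\geq\phi(z,x)-L_x(z)\,d(x,y)\quad\text{for all }y\in M.
\end{equation}
If $\hat x_n$ minimizes $\hat\Phi_n$, then $d(\hat x_n,M^*)\to0$ almost surely.
\end{theorem}

\begin{proof}
Take $x^*\in M^*$ and $\varepsilon>0$. For each $x$ in the compact set $K=\{x:d(x,M^*)=\varepsilon\}$, choose $r_x>0$ with $\Phi(x)-\Phi(x^*)-r_x\E[L_x(Z)]>0$. For all $y$ in the open ball $B(x,r_x)$,
$$\hat\Phi_n(y)-\hat\Phi_n(x^*)\geq\hat\Phi_n(x)-\hat\Phi_n(x^*)-\frac{r_x}{n}\sum_{i=1}^nL_x(Z_i),$$
and the right-hand side has a positive almost sure limit. Finitely many of these balls cover $K$. So, almost surely, $\hat\Phi_n>\hat\Phi_n(x^*)$ on $K$ for all large $n$. By convexity, $\hat\Phi_n\leq\hat\Phi_n(x^*)$ along a minimizing geodesic from $x^*$ to $\hat x_n$. For large $n$ this geodesic therefore misses $K$, which forces $d(\hat x_n,M^*)<\varepsilon$.
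\end{proof}

\subsection{Riemannian framework}

\begin{theorem}[{\cite[Theorem 2]{brunel23}}]\label{thm:consistencyRiem}
On a Riemannian manifold, Theorem~\ref{thm:consistency} holds without assuming \eqref{eq:onesided}.
\end{theorem}

\begin{proof}
A convex function $M\to\R$ has a subgradient at every point \cite[Chapter 3, Theorem 4.5]{udriste}. If $p$ is a subgradient of $\phi(z,\cdot)$ at $x$ and $e_1,\ldots,e_m$ is an orthonormal basis of $T_xM$, then $\pm\langle p,e_j\rangle_x\leq\phi(z,\Exp_x(\pm e_j))-\phi(z,x)$. Hence $\|p\|_x$ is at most
$$L_x(z)=\sum_{j=1}^m\sum_{\sigma=\pm1}\big|\phi(z,\Exp_x(\sigma e_j))-\phi(z,x)\big|.$$
This function is integrable, and \eqref{eq:onesided} follows from \eqref{eq:subgradient}.
\end{proof}

\section{Asymptotic normality}\label{sec:normality}

We come to the main theorem. With $\varepsilon_n=0$, its assumptions are those of \cite[Theorem 3]{brunel23}.

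\begin{theorem}\label{thm:normality}
Let $M$ be a Riemannian manifold, and suppose that:
\begin{enumerate}[(i)]
\item $\Phi$ has a unique minimizer $x^*$;
\item $\Phi$ is twice differentiable at $x^*$, with positive definite Hessian $S$;
\item for each $x$ in some neighborhood of $x^*$, $\phi(Z,\cdot)$ has a measurable subgradient $g(Z,x)$ at $x$ with $\E[\|g(Z,x)\|_x^2]<\infty$.
\end{enumerate}
Let $\hat x_n$ be random points with $\hat\Phi_n(\hat x_n)\leq\inf_M\hat\Phi_n+\varepsilon_n/n$, where $0\leq\varepsilon_n=o_P(1)$. Then
\begin{equation}\label{eq:bahadur}
\sqrt n\,\Log_{x^*}(\hat x_n)=-S^{-1}\frac1{\sqrt n}\sum_{i=1}^ng(Z_i,x^*)+o_P(1),
\end{equation}
and this sequence converges in distribution to $\mathcal N(0,S^{-1}BS^{-1})$ on $T_{x^*}M$, where $B=\E[g(Z,x^*)g(Z,x^*)^\top]$.
\end{theorem}

Write $q(u)=\frac12\langle u,Su\rangle_{x^*}$. Assumptions (i) and (ii) enter only through the positive definiteness of $S$ and the expansion
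\begin{equation}\label{eq:taylor}
\Phi(\Exp_{x^*}(tu))=\Phi(x^*)+t^2q(u)+o(t^2)\quad\text{as }t\downarrow0,\text{ for each fixed }u\in T_{x^*}M.
\end{equation}
In particular, $\Phi$ need not be differentiable at other points.

\begin{remark}
The tolerance $o_P(1/n)$ on the minimization cannot be widened to the $o_P(n^{-1/2})$ mentioned after \cite[Theorem 3]{brunel23}. For $\phi(z,x)=(x-z)^2$ on $\R$ and Gaussian data, the sample mean shifted by $n^{-1/3}$ misses the minimum by only $n^{-2/3}$, yet it is not $\sqrt n$-consistent.
\end{remark}

Here is the idea of the proof. Let $\hat U_n$ be the left-hand side of \eqref{eq:bahadur} and $W_n$ the main term on the right. At a fixed point $u$, the rescaled empirical subgradient is close to $S(u-W_n)$. A subgradient cannot point towards a minimizer, so $\langle S(u-W_n),\hat U_n-u\rangle\leq0$, up to a small error. This says that $u$ lies outside the open ball with diameter $[W_n,\hat U_n]$, for the scalar product defined by $S$. A ball that avoids all the points of a fine grid must be small.

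\begin{proof}[Proof of Theorem~\ref{thm:normality}]
Choose a smooth orthonormal frame near $x^*$, and use it to identify the tangent spaces there with Euclidean $\R^m$. For $u\in\R^m$, set
\begin{align*}
F_n(u)&=n\big(\hat\Phi_n(\Exp_{x^*}(u/\sqrt n))-\hat\Phi_n(x^*)\big),\\
G_n(u)&=\frac1{\sqrt n}\sum_{i=1}^ng\big(Z_i,\Exp_{x^*}(u/\sqrt n)\big),\qquad W_n=-S^{-1}G_n(0).
\end{align*}
For fixed $u$, $G_n(u)$ is defined once $n$ is large. Below, $u$ is always deterministic, and the $o_P(1)$ terms may depend on it.

By (G2), the map $\ell(a,b)=\Log_{\Exp_{x^*}(a)}(\Exp_{x^*}(b))\in\R^m$ is smooth near $(0,0)$. Since $\ell(0,b)=b$ and $\ell(a,a)=0$, Taylor's formula gives
$$\ell(a,b)=b-a+O(\|a\|^2+\|b\|^2).$$
Summing \eqref{eq:subgradient} over the sample gives $F_n(v)-F_n(u)\geq\langle G_n(u),\sqrt n\,\ell(u/\sqrt n,v/\sqrt n)\rangle$. Hence there is a constant $C$ such that, for each $u$ and all large $n$, almost surely,
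\begin{equation}\label{eq:key}
\langle G_n(u),v-u\rangle\leq F_n(v)-F_n(u)+Cn^{-1/6}\|G_n(u)\|\quad\text{for all }\|v\|\leq n^{1/6}.
\end{equation}

\medskip
\noindent\textbf{Step 1: The risk at a fixed point.}
We show that $G_n(0)\to\mathcal N(0,B)$ in distribution, so that $W_n=O_P(1)$, and that for each $u$,
\begin{equation}\label{eq:values}
F_n(u)=\langle G_n(0),u\rangle+q(u)+o_P(1).
\end{equation}
For small $t>0$, let $x_t=\Exp_{x^*}(tu)$ and
$$D_t(z)=\frac{\phi(z,x_t)-\phi(z,x^*)}{t}-\langle g(z,x^*),u\rangle.$$
Applying \eqref{eq:subgradient} at $x^*$ and at $x_t$ gives
$$0\leq D_t(Z)\leq\|u\|\big(\|g(Z,x_t)\|+\|g(Z,x^*)\|\big),$$
so $D_t(Z)$ is square integrable. By \eqref{eq:taylor},
$$0\leq\E[D_t(Z)]=-\langle\E[g(Z,x^*)],u\rangle+tq(u)+o(t).$$
As this holds for every $u$, we have $\E[g(Z,x^*)]=0$, and the central limit theorem applies to $G_n(0)$.

By convexity, $D_t(Z)$ decreases as $t\downarrow0$. Its limit is non-negative with mean zero, so it vanishes almost surely, and $\E[D_t(Z)^2]\to0$ by dominated convergence. Therefore
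$$F_n(u)-\langle G_n(0),u\rangle=\frac1{\sqrt n}\sum_{i=1}^nD_{1/\sqrt n}(Z_i)$$
has mean $q(u)+o(1)$ and variance at most $\E[D_{1/\sqrt n}(Z)^2]=o(1)$. This proves \eqref{eq:values}.

\medskip
\noindent\textbf{Step 2: The subgradient at a fixed point.}
We show that for each $u$,
\begin{equation}\label{eq:gradients}
\Delta_n:=G_n(u)-S(u-W_n)=o_P(1).
\end{equation}
For fixed $h\in\R^m$, \eqref{eq:values} gives $F_n(u+h)-F_n(u)=\langle S(u-W_n),h\rangle+q(h)+o_P(1)$. Since $\|G_n(u)\|\leq\|\Delta_n\|+O_P(1)$, taking $v=u+h$ in \eqref{eq:key} yields
$$\langle\Delta_n,h\rangle\leq q(h)+Cn^{-1/6}\|\Delta_n\|+o_P(1).$$
Fix $\delta>0$ and maximize over the $2m$ vectors $h=\pm\delta e_j$, where $(e_j)$ is the canonical basis:
$$\big(\delta/\sqrt m-Cn^{-1/6}\big)\|\Delta_n\|\leq\tfrac12\|S\|\delta^2+o_P(1).$$
Thus $\|\Delta_n\|\leq\sqrt m\,\|S\|\,\delta+o_P(1)$ for every $\delta>0$, which is \eqref{eq:gradients}.

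\medskip
\noindent\textbf{Step 3: Testing the estimator against a fixed point.}
Let $\hat U_n=\sqrt n\,\Log_{x^*}(\hat x_n)$. In order to use \eqref{eq:key}, let $U_n$ be the vector $\hat U_n$, shortened to length $n^{1/6}$ if it is longer. For each $u$,
$$F_n(U_n)-F_n(u)\leq\varepsilon_n+n^{-1/6}\|U_n\|\,|F_n(u)|.$$
If $U_n=\hat U_n$, this follows from the definition of $\hat x_n$. Otherwise $n^{-1/6}\|U_n\|=1$, and convexity along the geodesic from $x^*$ to $\hat x_n$ gives $F_n(U_n)\leq\max(0,F_n(\hat U_n))\leq\varepsilon_n$.

Now take $v=U_n$ in \eqref{eq:key}. By Steps 1 and 2, $F_n(u)$ and $G_n(u)$ are $O_P(1)$, and $G_n(u)=S(u-W_n)+o_P(1)$. We obtain, for each $u$,
\begin{equation}\label{eq:minty}
\langle S(u-W_n),U_n-u\rangle\leq o_P(1)\,(1+\|U_n\|).
\end{equation}

\medskip
\noindent\textbf{Step 4: Conclusion.}
We do not know yet that $U_n=O_P(1)$, so we normalize. Let
$$t_n=\frac1{1+\|U_n-W_n\|},\qquad V_n=\frac{t_n}2(U_n-W_n).$$
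Multiply \eqref{eq:minty} by $t_n$. The right-hand side becomes $o_P(1)$, because $t_n(1+\|U_n\|)\leq1+\|W_n\|$. With $h=u-W_n$, and since $t_n\leq1$, the left-hand side becomes
$$\langle Sh,2V_n-t_nh\rangle\geq\langle Sh,2V_n-h\rangle=2q(V_n)-2q(h-V_n).$$
Hence, for each $u$,
\begin{equation}\label{eq:ball}
q(V_n)\leq q\big(u-(W_n+V_n)\big)+o_P(1).
\end{equation}

Fix $\delta>0$. As $\|V_n\|<1/2$, there is $R$ with $\PP(\|W_n+V_n\|>R)\leq\delta$ for all $n$. Choose a finite set $N\subset\R^m$ such that $\min_{u\in N}q(u-w)\leq\delta$ whenever $\|w\|\leq R$. Applying \eqref{eq:ball} to the finitely many $u\in N$ gives
$$\limsup_{n\to\infty}\PP\big(q(V_n)>2\delta\big)\leq\delta.$$
Since $\delta$ is arbitrary and $S$ is positive definite, $V_n=o_P(1)$, and so
$$U_n-W_n=\frac{2V_n}{1-2\|V_n\|}=o_P(1).$$
In particular $U_n=O_P(1)$, whence $\PP(\hat U_n\neq U_n)\leq\PP(\|U_n\|=n^{1/6})\to0$. Thus $\hat U_n=W_n+o_P(1)$, which is \eqref{eq:bahadur}. The limit law follows from Step 1 and Slutsky's lemma.
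\end{proof}

\end{document}
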